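\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{convexitytheorem}{Convexity Theorem}
\newtheorem*{introcorollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\grad}{\operatorname{grad}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\im}{\mathrm i}
\newcommand{\jm}{\mathrm j}
\newcommand{\liea}{\mathfrak a}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liel}{\mathfrak l}
\newcommand{\liem}{\mathfrak m}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\mup}{\mu_{\mathfrak p}}
\newcommand{\mua}{\mu_{\mathfrak a}}
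\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convexity of gradient maps on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real reductive group $G=K\exp\liep$ act on a K\"ahler manifold $Z$ as a compatible subgroup of a complex reductive group, with gradient map $\mup\colon Z\to\liep$. Let $Y\subset Z$ be compact and $G$-stable. We prove that $\mup(Y)$ meets a closed Weyl chamber in a convex polytope whenever $Y$ is irreducible in a real analytic sense, and also whenever $Y$ is a connected $\mathcal C^\infty$ submanifold. The manifold $Z$ need not be projective or compact. The first case extends the convexity theorem of Heinzner and Sch\"utzdeller. The second answers a question recorded by Biliotti and Windare for commutative $G$. It fails if $\mathcal C^\infty$ is replaced by any fixed finite order of differentiability.
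\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a compact connected Lie group whose complexification $U^\CC$ acts holomorphically on a K\"ahler manifold $(Z,\omega)$, which may be noncompact. Suppose that $\omega$ is $U$-invariant and admits an equivariant momentum map. Using an invariant inner product we write the latter as $\mu\colon Z\to\im\lieu$, normalized so that $\mu^\xi:=\langle\mu,\xi\rangle$ satisfies $\grad\mu^\xi=\xi_Z$ for $\xi\in\im\lieu$. Here $\xi_Z$ is the vector field with flow $\exp(t\xi)$. Let $G\subset U^\CC$ be a connected compatible subgroup, that is, a closed connected subgroup with $G=K\exp\liep$ for $K=G\cap U$ and $\liep=\lieg\cap\im\lieu$. The $\liep$-component $\mup$ of $\mu$ is the gradient map of $G$. Choose a maximal abelian subspace $\liea\subset\liep$ and a closed Weyl chamber $\liea_+$. We put $A=\exp\liea$, denote the $\liea$-component of $\mu$ by $\mua$, and set
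\[
A_+(Y):=\mup(Y)\cap\liea_+\quad (Y\subset Z),\qquad
\Delta(z):=A_+(\overline{G\cdot z})\quad (z\in Z).
\]

Let $Z'$ be $Z$ with the opposite complex structure and let $\widehat Z:=Z\times Z'$. We call a subset of $Z$ \emph{Zariski closed} if it has the form $\{z:(z,z)\in E\}$ for a closed complex analytic subset $E$ of $\widehat Z$. Such a set is real analytic. In section~\ref{sec:irreducible} we show the following.

\begin{introtheorem}
Let $C\subset Z$ be compact and $G$-stable. Then $\Delta(z)$ is a convex polytope for every $z\in C$, and only finitely many polytopes arise. For each $p\in\liea_+$ the set $\{z\in C:p\notin\Delta(z)\}$ is the intersection of $C$ with a Zariski closed set.
\end{introtheorem}

A nonempty set $Y\subset Z$ is \emph{irreducible} if, whenever it lies in the union of two Zariski closed sets, it lies in one of them. By the identity theorem, the image of a connected real analytic manifold under a real analytic map is irreducible, and so is its closure. Thus orbit closures, connected real analytic submanifolds and irreducible complex subvarieties are examples. In a projective space $\PP(V)$, Zariski closed sets are real algebraic by Chow's theorem. There every set with irreducible real algebraic Zariski closure is an example as well. Our main result reads as follows.

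\begin{convexitytheorem}
Let $Y$ be a nonempty compact $G$-stable subset of $Z$ which is
\begin{itemize}
\item[(a)] irreducible, or
\item[(b)] a connected $\mathcal C^\infty$ submanifold without boundary.
\end{itemize}
Then $A_+(Y)$ is a convex polytope. Moreover, there is a Zariski closed set $S\not\supset Y$ such that $A_+(Y)=\Delta(y)$ for all $y\in Y\setminus S$. In case {\rm(b)} the set $Y\setminus S$ is dense in $Y$.
\end{convexitytheorem}

As $A_+(Y)$ depends on $G$ only through $\lieg$, convexity follows for disconnected compatible groups too.

\begin{introcorollary}
Let $X$ be a compact connected $G$-stable $\mathcal C^\infty$ submanifold of $Z$. Then $\mua(X)$ is a convex polytope, the set of semistable points of $X$ is empty or open and dense, and every local minimum of $\norm{\mup}^2$ on $X$ is a global minimum.
\end{introcorollary}

The regularity in (b) is sharp. Inside a given compact $G$-stable set some finite class $\mathcal C^{\ell_0}$ is enough (Theorem~\ref{thm:smooth}). But for every finite $\ell$ there are a linear action of $\RR^2$ on $\PP(\CC^{14})$ and a compact connected invariant semialgebraic surface of class $\mathcal C^\ell$ whose image is not convex (Proposition~\ref{prop:example}). We also prove (a) for sets that are only stable under the solvable Iwasawa subgroup (Theorem~\ref{thm:solvable}). With no compactness at all, the closure of $A_+(Y)$ is convex for every orbit and every connected $G$-stable real analytic submanifold $Y$ (Theorem~\ref{thm:noncompact}).

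For complex $G$ and complex analytic $Y$ convexity is classical, see \cite{Kirwan,HH} and, for Borel subgroups, \cite{GS}. The closest earlier result for real groups is due to Heinzner and Sch\"utzdeller \cite{HS}. They proved convexity in case (a) for semialgebraic $Y$ in $\PP(V)$ with the Fubini--Study form, and this was carried over to Hodge metrics in \cite{BGH}. Beyond the projective setting, convexity was known for real loci of antisymplectic or antiholomorphic involutions by O'Shea and Sjamaar \cite{OS} and Paradan \cite{Paradan}. Applied to $\widehat Z$, their results cover compact $Y=Z$ when $G$ is a real form. Goldberg \cite{Goldberg} treats real loci of Borel-stable projective varieties, and Windare \cite{Windare} treats certain Lagrangian submanifolds and manifolds with two orbits. For $G=A$, orbit closures were dealt with in \cite{HSt,BG}. Biliotti and Windare \cite{BW1} prove further commutative cases and point out that, for a general invariant connected submanifold, even the convexity of $\mua(X)$ was undecided.

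As in \cite{Kirwan,HS}, we study semistable points after shifting. Two further arguments are needed. In place of the invariant polynomials of \cite{HS} we detect unstable points by Lelong numbers and apply Siu's theorem. To reach smooth submanifolds, for which there is no identity theorem, we bound their order of contact with the unstable set by descending through the critical levels of $\norm{\mup}^2$.

\section{Gradient maps, weights and shifting}\label{sec:basic}

This section collects standard material. Until the end of section~\ref{sec:smooth} we fix a compact $G$-stable set $C\subset Z$. Submanifolds have no boundary. For the structure theory of $G$ we refer to \cite[Ch.~VII]{Knapp}. We denote by $N$ the connected subgroup belonging to the sum of the \emph{negative} restricted root spaces and put $R:=AN$, so that $G=KR$.

Let $\xi\in\liep$ and let $x$ be a point of the zero set $Z^\xi$ of $\xi_Z$. The closure of $\exp(\im\RR\xi)$ is a compact torus which fixes $x$, so its action can be linearized holomorphically near $x$. This gives a chart onto a ball around $0\in T_xZ$, with the identity as differential at $x$, in which
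\begin{equation}\label{eq:linear}
\xi_Z(v)=Dv,\qquad \mu^\xi(v)=\mu^\xi(x)+\tfrac12(Dv,v)+O(\norm v^3)
\end{equation}
for a selfadjoint operator $D$. In particular $Z^\xi$ is a submanifold, and both $\mu^\xi$ and the spectrum of $D$ are locally constant on it.

To measure distances we embed $Z$ as a closed smooth submanifold of a Euclidean space with norm $|\cdot|$. The fields $\xi_Z$ with $\xi\in\liep$, $\norm\xi=1$, have a common Lipschitz constant $\Lambda>0$ on the compact set of points of $Z$ at distance at most $2$ from $C$. For these $\xi$ and for $z\in C$, $w\in Z$, $t\ge0$, Gronwall's inequality yields
\begin{equation}\label{eq:gronwall}
|\exp(t\xi)w-\exp(t\xi)z|\le e^{\Lambda t}|w-z|
\qquad\text{if } e^{\Lambda t}|w-z|\le1 .
\end{equation}
This remains true if $\Lambda$ is enlarged.

For $z\in C$ and $\xi\in\liep$ the function $t\mapsto\mu^\xi(\exp(t\xi)z)$ is bounded and has derivative $\norm{\xi_Z(\exp(t\xi)z)}^2$. Its limit as $t\to+\infty$ is the \emph{maximal weight} $\lambda(z,\xi)$. Let $Q(\xi)$ be the parabolic subgroup of all $g\in G$ for which $\exp(t\xi)g\exp(-t\xi)$ converges as $t\to+\infty$. Then $G=KQ(\xi)$, and the limits lie in the centralizer $G^\xi=K^\xi\exp\liep^\xi$.

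\begin{lemma}\label{lem:weight}
For $z\in C$ and $\xi\in\liep$ we have
\begin{enumerate}
\item $\lambda(kz,k\cdot\xi)=\lambda(z,\xi)=\lambda(qz,\xi)$ for $k\in K$ and $q\in Q(\xi)$,
\item $\norm{\mup(y)}\,\norm\xi\ge-\lambda(z,\xi)$ for all $y\in\overline{G\cdot z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality is equivariance. Since $\norm{\xi_Z}^2$ is integrable along the flow line, there are $t_n\to\infty$ such that $\exp(t_n\xi)z$ converges to a point $x\in Z^\xi$. Then $\exp(t_n\xi)qz\to q_0x$ with $q_0\in G^\xi$. The function $\mu^\xi$ is $K^\xi$-invariant and is locally constant on the $G^\xi$-stable set $Z^\xi$. Hence $\mu^\xi(q_0x)=\mu^\xi(x)$, which proves (1). For $g=kq$ we obtain
$\norm{\mup(gz)}\,\norm\xi\ge-\mu^\xi(qz)\ge-\lambda(qz,\xi)=-\lambda(z,\xi)$,
and (2) follows by continuity.
\end{proof}

The \emph{Kempf--Ness function} $\Psi\colon Z\times U^\CC\to\RR$ is given by
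\[
\Psi(z,u\exp\xi)=\int_0^1\mu^\xi(\exp(t\xi)z)\,dt\qquad(u\in U,\ \xi\in\im\lieu).
\]
It is smooth and satisfies (see \cite[\S3]{Mundet})
\begin{equation}\label{eq:cocycle}
\Psi(z,gh)=\Psi(hz,g)+\Psi(z,h).
\end{equation}
Consequently, for $\xi\in\im\lieu$ the function $t\mapsto\Psi(z,\exp(t\xi)g)$ has derivative $\mu^\xi(\exp(t\xi)gz)$ and is convex.

Finally we recall shifting (cf.\ \cite[\S5]{HS}). For $p\in\liea_+$ the orbit $O_p:=U\cdot(-p)\subset\im\lieu$ is a complex flag manifold, with a K\"ahler form whose momentum map is the inclusion. We write $o_p$ for $-p$ regarded as a point of $O_p$. Its stabilizer in $G$ is $Q(p)$, which contains $R$. Hence $G\cdot o_p=K\cdot o_p$, and
\[
C_p:=C\times K\cdot o_p
\]
is a compact $G$-stable subset of the K\"ahler manifold $Z\times O_p$. Everything proved for $(Z,C)$ applies to $(Z\times O_p,C_p)$. The gradient map $\mu_{\liep,p}$ of the product is the sum of those of the factors, so
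\begin{equation}\label{eq:shift}
\norm{\mu_{\liep,p}(kr\cdot(z,o_p))}=\norm{\mup(rz)-p}\qquad(k\in K,\ r\in R).
\end{equation}

\section{Critical points and the numerical criterion}\label{sec:critical}

A point $z\in C$ is \emph{semistable} if $\overline{G\cdot z}$ meets $\mup^{-1}(0)$, and \emph{unstable} otherwise. A point $x$ is \emph{critical} if $\beta_Z(x)=0$ for $\beta=\mup(x)$. The derivative of $\frac12\norm{\mup}^2$ at $x$ in the direction $\beta_Z(x)$ is $\norm{\beta_Z(x)}^2$. Therefore every local minimum of $\norm{\mup}$ on a $G$-stable set is critical.

The next lemma is a form of the local analysis behind the stratification of \cite{HSS}, stated in the way we shall use it.

\begin{lemma}\label{lem:escape}
Let $\Omega\subset C$ be $G$-stable and let $x\in\overline\Omega$ be critical with $\beta:=\mup(x)\ne0$. Put $\xi=\beta/\norm\beta$. Then at least one of the following holds.
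\begin{enumerate}
\item There is a $z\in\Omega$ with $\lambda(z,-\xi)=-\norm\beta$.
\item Every neighborhood of $x$ contains a point $y\in\overline\Omega$ such that
\[
\norm{\mup(y)}<\norm\beta\quad\text{and}\quad
|\exp(t\xi)y-x|=O(e^{-\delta t})\ \text{ as } t\to+\infty .
\]
Here $\delta$ is any positive lower bound for the moduli of the nonzero eigenvalues of the operator $D$ in \eqref{eq:linear}.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the chart \eqref{eq:linear}. The operator $D$ preserves the tangent space $\lieg\cdot x$ of the orbit, and hence its real orthogonal complement $W$. Decompose $W=W_-\oplus W_0\oplus W_+$ according to the sign of the eigenvalues. The map $(g,v)\mapsto g\cdot v$, defined for $g\in G$ and small $v\in W$, is a submersion at $(e,0)$. Since $\Omega$ is $G$-stable, there is therefore a sequence $z_n=(z_n^-,z_n^0,z_n^+)\in\Omega\cap W$ which tends to $0$.

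Suppose $z_n^-=0$ for some $n$. Then $\exp(-t\xi)z_n$ stays in the chart for $t\ge0$ and converges to $z_n^0\in\ker D$, where $\mu^\xi$ has the value $\mu^\xi(x)=\norm\beta$. This is (1).

Otherwise fix a small $\eps>0$. For large $n$ choose $t_n>0$ with $\norm{e^{-t_nD}z_n^-}=\eps$. The other two components do not grow under $e^{-tD}$, so the flow line stays in the chart up to time $t_n$. A subsequence of $\exp(-t_n\xi)z_n$ converges to some $y\in W_-\cap\overline\Omega$ with $\norm y=\eps$. The curve $\exp(t\xi)y=e^{tD}y$ tends to $x$ at the stated rate. Because $\grad\mu^\eta=\eta_Z$ for all $\eta\in\liep$, the differential $d\mup(x)$ vanishes on $W$. Thus $\mup(y)-\beta=O(\eps^2)$ and
\begin{align*}
\norm{\mup(y)}^2
&=\norm\beta^2+2\norm\beta\,\bigl(\mu^\xi(y)-\mu^\xi(x)\bigr)+\norm{\mup(y)-\beta}^2\\
&\le\norm\beta^2-\delta\norm\beta\,\eps^2+O(\eps^3).
\end{align*}
This gives (2).
\end{proof}

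The three consequences below are known, see \cite{BW2}, \cite{HSt,BG} and \cite{HSS} respectively. We include the short proofs, since $C$ is not assumed to be a manifold.

\begin{corollary}\label{cor:HM}
A point $z\in C$ is semistable if and only if $\lambda(z,\xi)\ge0$ for all $\xi\in\liep$. If $z$ is unstable, there are a critical point $x\in C$ and a unit vector $\xi\in\liep$ with $\lambda(z,\xi)=-\norm{\mup(x)}<0$.
\end{corollary}

\begin{proof}
A point with a negative maximal weight is unstable by Lemma~\ref{lem:weight}(2). Conversely, let $z$ be unstable and let $x$ minimize $\norm{\mup}$ on $\overline{G\cdot z}$. For $\Omega=G\cdot z$ minimality excludes case (2) of Lemma~\ref{lem:escape}. So $\lambda(gz,\eta)=-\norm{\mup(x)}$ for some $g\in G$ and some unit vector $\eta$. Write $g=qk$ with $q\in Q(\eta)$, $k\in K$, and take $\xi=k^{-1}\cdot\eta$.
\end{proof}

Since $\mua$ is locally constant on the fixed point set $Z^A$, the set $\mathcal F:=\mua(C\cap Z^A)$ is finite.

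\begin{corollary}\label{cor:abelian}
For $z\in C$ the set $P(z):=\mua(\overline{A\cdot z})$ is the convex hull of a subset of $\mathcal F$, and
\[
P(z)=\{p\in\liea:\langle p,\xi\rangle\le\lambda(z,\xi)\text{ for all }\xi\in\liea\}.
\]
\end{corollary}

\begin{proof}
The group $A$ is compatible in the complexification of the torus $\overline{\exp(\im\liea)}$, whose momentum map may be translated by a constant. So Corollary~\ref{cor:HM} applies to $A$ and $\mua-p$, and it gives the formula. In particular $P(z)$ is compact and convex.

Let $p$ be an exposed point of $P(z)$, say the only maximum of $\langle\cdot,\xi\rangle$, and let $x\in\overline{A\cdot z}$ be a preimage. Then $\xi_Z(x)=0$, so $\mu^\xi$ is constant on $A\cdot x\subset Z^\xi$. Hence $\mua=p$ on $A\cdot x$, which forces $x\in Z^A$ and $p\in\mathcal F$. The claim follows because a compact convex set is the closed convex hull of its exposed points.
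\end{proof}

\begin{corollary}\label{cor:finite}
The images of the critical points of $C$ form finitely many $K$-orbits. In Lemma~\ref{lem:escape} one $\delta>0$ can be used for all critical $x\in C$ with $\mup(x)\neq0$.
\end{corollary}

\begin{proof}
Moving a critical point $x$ by $K$, we may assume $\beta=\mup(x)\in\liea$. Then $\mu^\beta=\norm\beta^2$ on $\overline{A\cdot x}$, so $\beta$ is the point of $P(x)$ nearest to the origin. There are only finitely many sets $P(x)$. For each of the resulting $\beta\ne0$, the spectrum of $D$ is locally constant on the compact set $C\cap Z^\beta$.
\end{proof}

\section{Analyticity of the unstable set}\label{sec:analytic}

The group $G$ acts diagonally on $\widehat Z$ by biholomorphic maps. The following result takes over the role that algebraicity of the null cone plays in \cite{HS}.

\begin{theorem}\label{thm:analytic}
There is a $G$-stable closed complex analytic subset $E$ of $\widehat Z$ such that a point $z\in C$ is unstable if and only if $(z,z)\in E$.
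\end{theorem}

We first construct a function whose singularities define $E$. Let $H$ be the simply connected complex Lie group with Lie algebra $\lieg\otimes_\RR\CC=\lieg\oplus\jm\lieg$. We write $\jm$ for the imaginary unit here to keep it apart from that of $\lieu^\CC$. The maps $\xi+\jm\eta\mapsto\xi\pm\im\eta$ integrate to homomorphisms $\iota_\pm\colon H\to U^\CC$, of which $\iota_+$ is holomorphic and $\iota_-$ antiholomorphic. Put
\[
\liel=\liek\oplus\jm\liep,\qquad\liem=\jm\liel=\liep\oplus\jm\liek ,
\]
and let $L\subset H$ be the connected subgroup with Lie algebra $\liel$. Both $\iota_\pm$ send $L$ into $U$ and $\liem$ into $\im\lieu$. Together they embed $\liel$ in $\lieu\oplus\lieu$, so $\liel$ is a compact Lie algebra. It follows that
\begin{equation}\label{eq:H}
H=H_s\times\CC^q,\qquad L=L_s\times\im\RR^q,
\end{equation}
where $L_s$ is a compact real form of the semisimple group $H_s$. In particular $(l,\eta)\mapsto l\exp\eta$ is a diffeomorphism $L\times\liem\to H$. For $w=(w_1,w_2)\in\widehat Z$ define
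\[
f(w,h):=\Psi(w_1,\iota_+(h))+\Psi(w_2,\iota_-(h)),\qquad
\psi(w):=\inf_{h\in H}f(w,h).
\]

We call a function \emph{quasi-plurisubharmonic} if it is locally the sum of a smooth and a plurisubharmonic function. The constant $-\infty$ counts as plurisubharmonic. The next proposition does not involve $C$.

\begin{proposition}\label{prop:psi}
The function $\psi\colon\widehat Z\to[-\infty,0]$ has the following properties.
\begin{enumerate}
\item It is quasi-plurisubharmonic.
\item For $g\in G$ the function $w\mapsto\psi(gw)$ is the sum of $\psi$ and a smooth function.
\item $\psi(z,z)\le2\Psi(z,g)$ for all $z\in Z$ and $g\in G$.
\item If $\mup(z)=0$, then $\psi(z,z)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) is an instance of the minimum principle and is proved in the appendix. Since $G$ is connected, every $g\in G$ equals $\iota_+(h_0)=\iota_-(h_0)$ for some $h_0\in H$. This gives (3). By \eqref{eq:cocycle} we have $f(gw,h)=f(w,hh_0)-f(w,h_0)$, which gives (2).

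For (4), let $\eta=\xi+\jm\zeta\in\liem$ with $\xi\in\liep$ and $\zeta\in\liek$. The function $t\mapsto f((z,z),\exp t\eta)$ is convex and vanishes at $0$. Its derivative there is
$\mu^{\xi+\im\zeta}(z)+\mu^{\xi-\im\zeta}(z)=2\mu^\xi(z)=0$.
So it is nonnegative. As $f$ is left $L$-invariant, (4) follows.
\end{proof}

The Lelong number of a quasi-plurisubharmonic function $v$ at $w_0$ is
\[
\nu(v,w_0)=\sup\{c\ge0: v(w)\le c\log|w-w_0|+O(1)\text{ as }w\to w_0\}\in[0,\infty].
\]
It is unchanged by adding smooth functions and by biholomorphic maps. By the mean value inequality it is zero if $v(w_0)>-\infty$. Siu's theorem \cite{Siu} states that on any complex manifold and for every $c>0$ the set $\{w:\nu(v,w)\ge c\}$ is a closed complex analytic subset.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We may assume that $C$ contains unstable points. By Corollaries~\ref{cor:HM} and~\ref{cor:finite} there is a least positive value $b$ of $\norm{\mup}$ on the critical points of $C$. Set
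\[
E:=\{w\in\widehat Z:\nu(\psi,w)\ge b/\Lambda\}.
\]
By Proposition~\ref{prop:psi} and Siu's theorem, $E$ is closed, analytic and $G$-stable, and it contains no point $(x,x)$ with $\mup(x)=0$. Hence it contains no point $(z,z)$ with $z$ semistable.

Now let $z\in C$ be unstable. By Corollary~\ref{cor:HM} there is a unit vector $\xi\in\liep$ with $\mu^\xi(\exp(s\xi)z)\le-b$ for all $s$. Choose $\eps\in(0,1)$ such that $\norm{\mup(y)-\mup(x)}\le b/2$ whenever $x\in C$, $y\in Z$ and $|y-x|\le\eps$. Let $w\in\widehat Z$ satisfy $0<r:=\max_i|w_i-z|<\eps$, and put $t=\Lambda^{-1}\log(\eps/r)$. By \eqref{eq:gronwall} the flow lines of $w_1$ and $w_2$ stay within $\eps$ of that of $z$ up to time $t$. Therefore
\[
\psi(w)\le f(w,\exp t\xi)=\sum_{i=1}^2\int_0^t\mu^\xi(\exp(s\xi)w_i)\,ds
\le-bt=\frac b\Lambda\log\frac r\eps .
\]
This shows $(z,z)\in E$.
\end{proof}

\section{Irreducible sets and convexity}\label{sec:irreducible}

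In this section we prove case (a) of the Convexity Theorem in a stronger form, which asks only for invariance under $R=AN$. For $z\in C$ let
\[
B(z):=A_+(\overline{R\cdot z}).
\]
This set may be empty, and we count the empty set among the convex polytopes.

\begin{theorem}\label{thm:solvable}
Let $Y\subset C$ be closed, $R$-stable and irreducible. Then $A_+(Y)$ is a convex polytope, and there is a Zariski closed set $S\not\supset Y$ with $A_+(Y)=B(y)$ for all $y\in Y\setminus S$.
\end{theorem}

Every compact $R$-stable set $Y$ lies in the compact $G$-stable set $K\cdot Y$, so the reference to $C$ is no restriction. The proof rests on a formula for $B(z)$. Descriptions of this kind for complex projective varieties are due to Franz \cite{Franz} and to Guillemin and Sjamaar \cite{GS}.

\begin{proposition}\label{prop:B}
Let $z\in C$ and $p\in\liea_+$. Then $p\in B(z)$ if and only if $(z,o_p)\in C_p$ is semistable. Furthermore
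\[
B(z)=\liea_+\cap\bigcap_{n\in N}P(nz).
\]
In particular the sets $B(z)$, $z\in C$, form a finite family of convex polytopes.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:shift} and compactness. Put $w=(z,o_p)$. We show that $w$ is semistable if and only if
\begin{equation}\label{eq:bruhat}
\lambda(nw,\xi)\ge0\qquad\text{for all }n\in N,\ \xi\in\liea .
\end{equation}
Necessity follows from Corollary~\ref{cor:HM}. Conversely, assume \eqref{eq:bruhat}. Write an arbitrary element of $\liep$ as $k^{-1}\cdot\xi$ with $k\in K$ and $\xi\in\liea$. By the Bruhat decomposition $k=qmn$ with $q\in Q(\xi)$, $m\in N_K(\liea)$ and $n\in N$. Lemma~\ref{lem:weight} gives
\[
\lambda(w,k^{-1}\cdot\xi)=\lambda(qmnw,\xi)=\lambda(nw,m^{-1}\cdot\xi)\ge0 ,
\]
so $w$ is semistable.

Since $R$ fixes $o_p$, we have $\lambda(nw,\xi)=\lambda(nz,\xi)-\langle p,\xi\rangle$ for $\xi\in\liea$. By Corollary~\ref{cor:abelian}, condition \eqref{eq:bruhat} therefore says that $p\in P(nz)$ for all $n$. Finally, each $P(nz)$ is the convex hull of a subset of the finite set $\mathcal F$.
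\end{proof}

\begin{corollary}\label{cor:Sp}
For every $p\in\liea_+$ there is a Zariski closed set $S_p\subset Z$ with $S_p\cap C=\{z\in C:p\notin B(z)\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:analytic} to $(Z\times O_p,C_p)$ and pull back the resulting analytic set to $\widehat Z$ by the holomorphic map $(w_1,w_2)\mapsto((w_1,o_p),(w_2,o_p))$.
\end{proof}

Let $\mathcal V\subset\liea_+$ be the finite set of all vertices of the polytopes $B(z)$, $z\in C$. For every closed $R$-stable $Y\subset C$ the definitions give
\begin{equation}\label{eq:union}
A_+(Y)=\bigcup_{y\in Y}B(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $S$ be the union of the sets $S_p$ with $p\in\mathcal V\cap A_+(Y)$. By \eqref{eq:union} none of them contains $Y$. As $Y$ is irreducible, neither does $S$. For $y\in Y\setminus S$ the convex set $B(y)$ contains $\mathcal V\cap A_+(Y)$, and thus all vertices of $B(y')$ for every $y'\in Y$. By \eqref{eq:union} it equals $A_+(Y)$.
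\end{proof}

If $Y$ is $G$-stable, then $B(y)\subset\Delta(y)\subset A_+(Y)$. So case (a) of the Convexity Theorem is proved.

\begin{proof}[Proof of the Theorem of the introduction]
The orbit $G\cdot z$ is a real analytic image of the connected manifold $G$, so its closure is irreducible. By Theorem~\ref{thm:solvable}, $\Delta(z)$ is one of the finitely many polytopes $B(y)$, $y\in C$. By \eqref{eq:union} we have $p\notin\Delta(z)$ if and only if $\overline{G\cdot z}\subset S_p$, that is, if and only if $z$ belongs to
\begin{equation}\label{eq:SpG}
S_p^G:=\bigcap_{g\in G}g\cdot S_p .
\end{equation}
An arbitrary intersection of closed complex analytic sets is analytic, so $S_p^G$ is Zariski closed.
\end{proof}

\section{The smooth case}\label{sec:smooth}

We turn to submanifolds that need not be analytic. Taking $C=Y$ in the next theorem gives case (b) of the Convexity Theorem.

\begin{theorem}\label{thm:smooth}
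There is an integer $\ell_0\ge1$, depending only on $C$, the action and $\mu$, with the following property. If $X\subset C$ is a compact connected $G$-stable submanifold of $Z$ of class $\mathcal C^{\ell_0}$, then $A_+(X)$ is a convex polytope. It equals $\Delta(x)$ for all $x\in X$ outside a Zariski closed set whose intersection with $X$ is nowhere dense in $X$.
\end{theorem}

The main step is the following substitute for the identity theorem.

\begin{proposition}\label{prop:dense}
There is an integer $\ell(C)\ge1$ such that, in every compact connected $G$-stable submanifold $X\subset C$ of class $\mathcal C^{\ell(C)}$, the set of semistable points is empty or open and dense.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\ell_0$ be the maximum of the numbers $\ell(C_p)$, $p\in\mathcal V$. Let $p\in\mathcal V\cap A_+(X)$. The manifold $X\times K\cdot o_p\subset C_p$ is compact, connected and $G$-stable, and it contains a zero of $\mu_{\liep,p}$. By Proposition~\ref{prop:dense} its semistable points are dense. If $(x,ko_p)$ is semistable, then $p\in B(k^{-1}x)\subset\Delta(x)$ by Proposition~\ref{prop:B}. Hence the closed set $S_p^G\cap X$, with $S_p^G$ as in \eqref{eq:SpG}, is nowhere dense in $X$.

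Let $S$ be the union of these finitely many sets $S_p^G$. For $x\in X\setminus S$ the convex polytope $\Delta(x)\subset A_+(X)$ contains $\mathcal V\cap A_+(X)$. By \eqref{eq:union} it is all of $A_+(X)$.
\end{proof}

For Proposition~\ref{prop:dense} we need a smooth equation of the unstable set that decays at most exponentially along the flows.

\begin{lemma}\label{lem:rho}
There is a $\mathcal C^\infty$ function $\rho\colon Z\to[0,\infty)$ whose zeros in $C$ are exactly the unstable points, and such that for every $\xi\in\lieg$ there is a constant $c_\xi$ with $|\xi_Z\rho|\le c_\xi\,\rho$ on $C$.
\end{lemma}

\begin{proof}
Let $E$ be as in Theorem~\ref{thm:analytic}. The sheaf $\mathcal I$ of all holomorphic germs vanishing on $E$ is coherent. Choose a locally finite cover of $\widehat Z$ by open sets on which $\mathcal I$ has finitely many generators $h_{i1},h_{i2},\dots$, and a subordinate partition of unity $\chi_i$. Put $\rho_i=\sum_j|h_{ij}|^2$ and $\widehat\rho=\sum_i\chi_i\rho_i$.

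Locally each system of generators is a holomorphic linear combination of every other one. So near a given point all $\rho_i$ defined there are bounded above and below by positive multiples of $\widehat\rho$. For $\xi\in\lieg$ the flow of $\xi_{\widehat Z}$ is holomorphic and preserves $E$. Hence $\xi_{\widehat Z}h_{ij}$ is again a section of $\mathcal I$, and locally $\xi_{\widehat Z}\rho_i=O(\rho_i)$. It follows that locally
\[
\xi_{\widehat Z}\widehat\rho=\sum_i\bigl((\xi_{\widehat Z}\chi_i)\rho_i+\chi_i\,\xi_{\widehat Z}\rho_i\bigr)=O(\widehat\rho).
\]
Since $C$ is compact, $\rho(z):=\widehat\rho(z,z)$ has the required properties.
\end{proof}

By linearity the constants $c_\xi$ can be taken bounded on the unit sphere of $\liep$. After enlarging $\Lambda$ we therefore have
\begin{equation}\label{eq:rho}
\rho(z)\le e^{\Lambda t}\rho(\exp(t\xi)z)\qquad(z\in C,\ \xi\in\liep,\ \norm\xi=1,\ t\ge0).
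\end{equation}
In the same way, as $G$ is connected, for each $g\in G$ the function $\rho\circ g$ is bounded on $C$ by a multiple of $\rho$. Fix $\delta$ as in Corollary~\ref{cor:finite} and an integer $\kappa\ge(\Lambda+\delta)/\delta$.

Let $X\subset C$ be a compact $G$-stable submanifold of positive dimension and of class $\mathcal C^\ell$, $\ell\ge1$. For $0\le m\le\ell$ let $F_m$ be the set of points at which $\rho|_X$ vanishes together with all derivatives of order at most $m$. This set is closed and consists of unstable points. By Taylor's formula, $x\in F_m$ if and only if $\rho(z)=o(|z-x|^m)$ as $z\to x$ in $X$. Hence $F_m$ is $G$-stable. The next lemma carries vanishing of high order backwards along a flow line, with a controlled loss.

\begin{lemma}\label{lem:contact}
Let $m\ge0$ and $n:=\kappa(m+1)\le\ell$. Let $x\in F_n$ and $y\in X$, and assume that $|\exp(t\xi)y-x|=O(e^{-\delta t})$ as $t\to+\infty$ for a unit vector $\xi\in\liep$. Then $y\in F_m$.
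\end{lemma}

\begin{proof}
Let $z\in X$ with $0<r:=|z-y|<1$, and define $t>0$ by $r=e^{-(\Lambda+\delta)t}$. Then $e^{\Lambda t}r=e^{-\delta t}$. By \eqref{eq:gronwall} we have $|\exp(t\xi)z-x|\le c_1e^{-\delta t}$, where $c_1$ does not depend on $z$. Since $\exp(t\xi)z\in X$ and $x\in F_n$, inequality \eqref{eq:rho} gives
\[
\rho(z)\le e^{\Lambda t}\rho(\exp(t\xi)z)\le c_2\,e^{(\Lambda-n\delta)t}
=c_2\,r^{(n\delta-\Lambda)/(\Lambda+\delta)} .
\]
The last exponent is at least $m+1-\Lambda/(\Lambda+\delta)$, which exceeds $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $s$ be the number of positive values of $\norm{\mup}$ on the critical points of $C$. It is finite by Corollary~\ref{cor:finite}. Define $m_0=0$, $m_{i+1}=\kappa(m_i+1)$ and $\ell(C)=\max(1,m_s)$. We may assume $\dim X>0$. The set $\Omega=\{x\in X:\rho(x)>0\}$ of semistable points is open in $X$ and $G$-stable. We claim that
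\begin{equation}\label{eq:disjoint}
F_{m_s}\cap\overline\Omega=\emptyset .
\end{equation}

Suppose not. Then the sets $F_{m_i}\cap\overline\Omega$, $0\le i\le s$, are all nonempty, compact and $G$-stable. Let $x_i$ minimize $\norm{\mup}$ on the $i$-th set, and let $b_i$ be the minimum. The point $x_i$ is critical, and $b_i>0$ because $x_i$ is unstable.

For $i<s$ apply Lemma~\ref{lem:escape} to $\Omega$ and $x_{i+1}$. Its first case cannot occur, since points of $\Omega$ have no negative maximal weight. So there is a $y\in\overline\Omega$ as in the second case, with $\norm{\mup(y)}<b_{i+1}$. By Lemma~\ref{lem:contact} it lies in $F_{m_i}$, whence $b_i<b_{i+1}$. We obtain $s+1$ values $0<b_0<\dots<b_s$ of $\norm{\mup}$ at critical points. This contradicts the definition of $s$ and proves \eqref{eq:disjoint}.

On the open subset $X\setminus\overline\Omega$ of $X$ the function $\rho$ vanishes identically, so this subset lies in $F_{m_s}$. Thus $X$ is the disjoint union of the closed sets $\overline\Omega$ and $F_{m_s}$. As $X$ is connected, one of them is empty.
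\end{proof}

\begin{proof}[Proof of the Corollary of the introduction]
The first assertion is Theorem~\ref{thm:smooth} for the group $A$, whose Weyl chamber is all of $\liea$. The second is Proposition~\ref{prop:dense}.

For the third, let $x$ be a local minimum of $\norm{\mup}^2$ on $X$. We may assume $\beta=\mup(x)\ne0$. The set $\Omega=\{z\in X:\Delta(z)=A_+(X)\}$ is $G$-stable and dense. Local minimality excludes case (2) of Lemma~\ref{lem:escape}. By case (1) and Lemma~\ref{lem:weight}(2), there is a $z\in\Omega$ such that $\norm{\mup}\ge\norm\beta$ on $\overline{G\cdot z}$. Since $\mup(\overline{G\cdot z})=K\cdot\Delta(z)=\mup(X)$, the minimum is global.
\end{proof}

\section{The noncompact case}\label{sec:noncompact}

Without compactness we make no assertion about polytopes, but the function $\psi$ still yields convexity.

\begin{theorem}\label{thm:noncompact}
Let $Y\subset Z$ be a $G$-stable set in which any two points are joined by a real analytic path $[0,1]\to Z$ with values in $Y$. Then the closure of $A_+(Y)$ is convex.
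\end{theorem}

The hypothesis holds for every $G$-orbit and for every connected $G$-stable real analytic submanifold, in particular for connected $Z$.

\begin{proof}
For $p\in\liea_+$ let $\Psi_p$ and $\psi_p$ be the functions $\Psi$ and $\psi$ of $Z\times O_p$. By \eqref{eq:cocycle}, the Kempf--Ness function of $O_p$ at the $R$-fixed point $o_p$ restricts to a homomorphism $R\to\RR$, which must vanish on $N=[R,R]$. Therefore
\begin{equation}\label{eq:affine}
\Psi_p((y,o_p),kan)=\Psi(y,an)-\langle p,\log a\rangle
\qquad(k\in K,\ a\in A,\ n\in N).
\end{equation}

Let $p_0,p_1\in A_+(Y)$ and let $\gamma$ be a real analytic path in $Y$ with $\mup(\gamma(i))=p_i$ for $i=0,1$. The path $t\mapsto((\gamma(t),o_{p_i}),(\gamma(t),o_{p_i}))$ extends holomorphically to a connected neighborhood of $[0,1]$ in $\CC$. By Proposition~\ref{prop:psi}, the pullback of $\psi_{p_i}$ is locally a subharmonic plus a smooth function, and it is finite at the endpoint $t=i$ of $[0,1]$. The set where it equals $-\infty$ is therefore polar, and so it meets $[0,1]$ in a set of length zero.

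Choose $t\in[0,1]$ outside both exceptional sets and put $y=\gamma(t)$. By Proposition~\ref{prop:psi}(3), the function \eqref{eq:affine} is bounded below on $G$ for $p=p_0$ and for $p=p_1$. Being affine in $p$, it is bounded below for every $p\in[p_0,p_1]$.

For such $p$ it is a smooth function on the complete Riemannian manifold $K\backslash G$, and its gradient at $Kg$ has norm $\norm{\mu_{\liep,p}(g\cdot(y,o_p))}$. On a complete manifold a smooth function that is bounded below has arbitrarily small gradients. By \eqref{eq:shift} we conclude that $p\in\overline{\mup(Y)}\cap\liea_+$. This set is the closure of $A_+(Y)$, because $\mup(Y)$ is $K$-stable and the quotient map $\liep\to\liea_+$ is continuous. Hence the closure of $A_+(Y)$ is convex.
\end{proof}

\section{Appendix}

\subsection{The minimum principle}
Here we prove Proposition~\ref{prop:psi}(1). The underlying principle is due to Kiselman \cite{Kiselman} and Loeb \cite{Loeb}. For its relation to momentum maps see \cite{Heinzner}, and for K\"ahler potentials in convexity questions see \cite{HH}. We give a direct argument for the case at hand. Our conventions are that $\omega(\cdot,J\cdot)$ is the metric and $d^cv=-dv\circ J$, so that $d^c\mu^\xi=\omega(\xi_Z,\cdot)$ for $\xi\in\im\lieu$.

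\begin{lemma}\label{lem:psh}
If $\omega=dd^c\varphi$ on an open set $\Omega\subset Z$, then $\varphi(z)+\Psi(z,g)$ is plurisubharmonic on $\Omega\times U^\CC$.
\end{lemma}

\begin{proof}
Let $U^\CC$ act on $M=Z\times U^\CC$ by left multiplication on the second factor. The map $\alpha(z,g)=gz$ is holomorphic and equivariant. For $\xi\in\im\lieu$ we have $\xi_M\Psi=\mu^\xi\circ\alpha$, and $d^c\Psi(\xi_M)=0$ by $U$-invariance. Cartan's formula gives
\[
dd^c\Psi(\xi_M,\cdot)=d^c(\xi_M\Psi)=(\alpha^*\omega)(\xi_M,\cdot).
\]
So the closed $(1,1)$-form $\alpha^*\omega-dd^c\Psi$ is annihilated by all $\xi_M$, and hence by all $J\xi_M$. It is therefore the pullback of a form on $Z$ under the first projection. Restriction to $Z\times\{e\}$, where $\Psi=0$, shows that this form is $\omega$. Thus $dd^c(\varphi+\Psi)=\alpha^*\omega\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psi}{\rm(1)}]
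Choose a faithful holomorphic representation $\pi$ of $H_s$ that is unitary on $L_s$. In terms of \eqref{eq:H} put
\[
\tau(s,c)=\operatorname{tr}\bigl(\pi(s)^*\pi(s)\bigr)+|\operatorname{Re}c|^2 .
\]
This function on $H$ is nonnegative, plurisubharmonic and left $L$-invariant. Its second derivative along each curve $t\mapsto\exp(t\eta)h$ with $0\ne\eta\in\liem$ is positive. Since the Lie algebra of $H_s$ acts by traceless matrices, $\tau(\exp\eta)/\norm\eta\to\infty$ as $\eta\to\infty$ in $\liem$.

Take local potentials $\varphi_1,\varphi_2$ of $\omega$. For $\eps>0$ consider
\[
F(w,h)=\varphi_1(w_1)+\varphi_2(w_2)+f(w,h)+\eps\tau(h).
\]
Plurisubharmonicity is preserved by holomorphic and by antiholomorphic pullback, so $F$ is plurisubharmonic by Lemma~\ref{lem:psh}. For fixed $w$ we regard $F$ as a function on $L\backslash H\cong\liem$. It tends to $+\infty$ at infinity, because convexity gives $f(w,\exp\eta)\ge-c(w)\norm\eta$. It has positive second derivative along the curves $L\exp(t\eta)h$, and any two cosets lie on such a curve. Hence it has exactly one critical point $m(w)$, which is a nondegenerate minimum. By the implicit function theorem $m$ is smooth, and so is $v_\eps(w):=\min_hF(w,h)$.

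Fix a point of $\widehat Z$ and use holomorphic coordinates centered there. Write $m(w)=L\exp(\eta(w))h_0$ with $\eta(w)\in\liem$ and $\eta(0)=0$. Let $T=d\eta(0)$. The map $\widetilde T(w)=T(w)-\jm T(\im w)$ is complex linear and is congruent to $T$ modulo $\liel$. So $h(w)=\exp(\widetilde T(w))h_0$ is holomorphic, and $Lh(w)$ differs from $m(w)$ by $O(|w|^2)$. Since $m(w)$ is critical,
\[
F(w,h(w))=v_\eps(w)+O(|w|^4).
\]
The left side is plurisubharmonic, so the Levi form of $v_\eps$ at $0$ is nonnegative. The point was arbitrary, and thus $v_\eps$ is plurisubharmonic. As $\eps$ decreases to $0$, these functions decrease to $\varphi_1(w_1)+\varphi_2(w_2)+\psi(w)$, which is therefore plurisubharmonic.
\end{proof}

\subsection{Surfaces with nonconvex image}
We show that the number $\ell_0$ in Theorem~\ref{thm:smooth} has to depend on the action, even if the manifold and the group are fixed.

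\begin{proposition}\label{prop:example}
For every integer $\ell\ge1$ there are a diagonal representation of $U=(S^1)^2$ on $\CC^{14}$ and a compact connected semialgebraic surface $X\subset\PP(\CC^{14})$ of class $\mathcal C^\ell$, stable under $G=A=\exp(\im\lieu)\cong\RR^2$, such that $A_+(X)=\mua(X)$ is not convex.
\end{proposition}

\begin{proof}
Let $d=\ell+2$ and $\Gamma=\{(x,y)\in\RR^2:x^2+y^2=1\}$. Where $y\ne0$, put $s=x/|y|$, $\epsilon=\operatorname{sign}y$, $s_\pm=\max(\pm s,0)$ and
\[
\gamma(x,y)=[\,1:\epsilon:s:\epsilon s_+^{d-1}:s_+^{d}:\epsilon s_-^{d}:s_-^{d+1}\,]\in\PP(\RR^7).
\]
In the coordinate $r=y/|x|$ this becomes
\begin{align*}
&[\,|r|^{d}:r|r|^{d-1}:|r|^{d-1}:r:1:0:0\,]&&\text{for }x>0,\\
&[\,|r|^{d+1}:r|r|^{d}:-|r|^{d}:0:0:r:1\,]&&\text{for }x<0.
\end{align*}
These formulas extend $\gamma$ to a semialgebraic injective immersion $\Gamma\to\PP(\RR^7)$ of class $\mathcal C^{d-2}=\mathcal C^\ell$. It intertwines the flow $s\mapsto e^ts$ on $\Gamma$ with the diagonal flow with weights
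\[
(w_1,\dots,w_7)=(0,\,0,\,1,\,d-1,\,d,\,d,\,d+1).
\]
The reflection $\sigma(x,y)=(-x,y)$ commutes with the flow on $\Gamma$.

Let $U$ act on $\CC^7\oplus\CC^7$ with weights $(w_i,0)$ on the first summand and $(w_i,1)$ on the second. Regarding $\gamma(\theta)$ as a line in $\RR^7$, set
\[
X=\bigcup_{\theta\in\Gamma}\PP\bigl(\gamma(\theta)\oplus\gamma(\sigma\theta)\bigr)
\subset\PP(\RR^{14})\subset\PP(\CC^{14}).
\]
This set is semialgebraic and $A$-stable, and it is the image of a circle bundle over $\Gamma$. Near each point at least one of the two projections to $\PP(\RR^7)$ is defined, and it recovers $\theta$. So the bundle is embedded, and $X$ is a compact connected surface of class $\mathcal C^\ell$.

With the usual normalization, $\mua([z])$ is the average of the fourteen weights with coefficients $|z_j|^2/\norm z^2$. The points $[e_7:0]$ and $[0:e_7]$ belong to $X$, for $\theta=(-1,0)$ and $\theta=(1,0)$ respectively. Their images are $(d+1,0)$ and $(d+1,1)$. A preimage of the midpoint $(d+1,\frac12)$ has the form $[ae_7:be_7]$ with $ab\ne0$. It could lie in $X$ only if $\theta=\sigma\theta=(-1,0)$, which is impossible.
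\end{proof}

\end{document}
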